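\documentclass[11pt]{amsart}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\pt}{[\mathrm{pt}]}
\newcommand{\Jbar}{\overline{J}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Generalized Beauville decompositions via the grading operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

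\begin{abstract}
Bae, Maulik, Shen, and Yin proved that the perverse filtration of the Beauville--Mukai system of an irreducible curve class has a multiplicative Fourier-stable splitting. We give a short proof. Evaluating the Fourier transform on a fiber and on the zero section shows that, after a twist, it conjugates the cohomological grading operator to a derivation. This derivation defines the splitting.

We also reprove their theorem that multiplicative splittings can fail to exist for integral nodal curves of any genus $g\geq 2$. The argument uses Grothendieck--Riemann--Roch and an explicit hyperelliptic family, and treats all genera at once.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

All varieties are complex, and cohomology has rational coefficients. The model for what follows is a principally polarized abelian scheme $A\to B$ of relative dimension $g$. By Beauville \cite{B} and Deninger--Murre \cite{DM}, multiplication by integers defines a grading of the ring $H^*(A)$ which splits the Leray filtration, and the Fourier transform exchanges the pieces of weights $i$ and $2g-i$.

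Now let $C\to B$ be a flat family of integral projective locally planar curves of arithmetic genus $g$, with compactified Jacobian $\pi:\Jbar_C\to B$. Assume that $B$ and $\Jbar_C$ are nonsingular. Then $H^*(\Jbar_C)$ carries the perverse filtration $P_\bullet$, and a Fourier transform $\FF$ defined by Arinkin's Poincar\'e sheaf \cite{A}. A \emph{splitting} of $P_\bullet$ is a collection of graded subspaces $H^*_{(i)}$ with
\[
P_jH^*(\Jbar_C)=\bigoplus_{i=0}^{j}H^*_{(i)}\quad\text{for all } j.
\]
Bae, Maulik, Shen, and Yin asked when the Beauville decomposition survives in this setting. The purpose of this paper is to give short proofs of their answers. The first concerns $K3$ surfaces.

\begin{thm}[{\cite[Theorem 0.3]{BMSY}}]\label{thmA}
Let $S$ be a projective $K3$ surface, and let $L$ be a curve class with $L^2=2g-2$ such that all members of $B=|L|$ are integral. Let $C\to B$ be the universal curve. The perverse filtration on $H^*(\Jbar_C)$ has a splitting which is
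\begin{enumerate}
\item[(a)] Fourier-stable: $\FF(H^*_{(i)})=H^*_{(2g-i)}$;
\item[(b)] multiplicative: $H^*_{(i)}\cup H^*_{(j)}\subset H^*_{(i+j)}$.
\end{enumerate}
\end{thm}

The idea of our proof is as follows. Let $h$ act on $H^d(\Jbar_C)$ by $d-2g$, let $\sH$ be the pullback of the hyperplane class of $B\simeq\BP^g$, and put
\begin{equation}\label{defk}
F:=\exp\Big(\frac{g+1}{2}\,\sH\Big)\cup\FF(-),\qquad k:=FhF^{-1}.
\end{equation}
The classes of a fiber and of the zero section have middle degree, so $h$ kills them. Hence $k$ kills their images under $F$, which are $\pm\pt$ and $\sqrt{\td}$. By Taelman's theorem $k$ lies in the Looijenga--Lunts--Verbitsky (LLV) algebra, and an element of that algebra which kills these two classes is a derivation. The splitting is the eigenspace decomposition of $h-k$.

The filtration $P_\bullet$ itself is always multiplicative \cite{MSY1}. The second theorem says that it need not have a multiplicative splitting.

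\begin{thm}[{\cite[Theorem 0.4]{BMSY}}]\label{thmB}
In every genus $g\geq2$ there is a family $C\to B$ of integral projective curves with at worst nodes, with $B$ and $\Jbar_C$ nonsingular quasi-projective varieties, such that the perverse filtration on $H^*(\Jbar_C)$ has no multiplicative splitting.
\end{thm}

We show that a multiplicative splitting forces a single class in $H^4(B)$ to vanish: the pushforward of $c_1$ of the normal bundle of the normalized discriminant. This class is easily computed for the curves $y^2=f(x)$.

Finally, our proof of Theorem \ref{thmA} also gives the following complement.

\begin{thm}[{\cite[Theorem 0.5]{BMSY}}]\label{thmC}
The splitting in Theorem \ref{thmA} can be taken to be the weight decomposition of an $\mathfrak{sl}_2$-triple $(e_0,h_0,f_0)$ whose three members are induced by algebraic cycles on $\Jbar_C\times_B\Jbar_C$.
\end{thm}

\section{Fourier transforms, LLV algebras, and perverse filtrations}

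This section states the general results used for Theorem \ref{thmA}, and then compares our arguments with earlier ones. Until Section \ref{Sec3}, $X=\Jbar_C$ is as in Theorem \ref{thmA}, and $g\geq1$ (otherwise $X$ is a point). Thus $X$ is a projective hyper-K\"ahler variety of $K3^{[g]}$-type. It has no odd cohomology, and $\pi:X\to\BP^g$ is a Lagrangian fibration. For $x\in H^2(X)$ we write $e_x=x\cup-$.

\subsection{Fourier transforms}\label{Sec1.1}
The Poincar\'e sheaf $\CP$ on $X\times_BX$ has the following properties \cite{A}. It defines an autoequivalence $\Phi$ of $D^b\mathrm{Coh}(X)$, whose inverse also has its kernel on $X\times_BX$. It is symmetric in the two factors. Where one of the two arguments is a line bundle, it is the usual Poincar\'e line bundle, trivialized along the zero section.

Write $v(-)=\mathrm{ch}(-)\sqrt{\td}$ for the Mukai vector. The Fourier transform $\FF$ is the correspondence $v(\CP)$, where $\CP$ is regarded as a sheaf on $X\times X$; this is the convention of \cite{BMSY}. We have $\FF(v(E))=v(\Phi(E))$ for $E\in D^b\mathrm{Coh}(X)$.

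Since the kernels live on $X\times_BX$, the operators $\FF^{\pm1}$ are induced by algebraic cycles on $X\times_BX$, and they commute with $e_\sH$. Since $\CP$ is symmetric, $\FF$ is self-adjoint for the Poincar\'e pairing. It follows that $F$ is also self-adjoint and commutes with $e_\sH$.

\subsection{LLV algebras}
The LLV algebra $\Fg\subset\mathrm{End}(H^*(X))$ is the Lie algebra generated by the $\mathfrak{sl}_2$-triples of all classes in $H^2:=H^2(X)$ that satisfy Hard Lefschetz. Extend the Beauville--Bogomolov--Fujiki form $(-,-)$ to $\wt H=\BQ\alpha\oplus H^2\oplus\BQ\beta$, with $\alpha,\beta$ isotropic, orthogonal to $H^2$, and $(\alpha,\beta)=-1$. For $x,y\in\wt H$, define $x\wedge y\in\mathfrak{so}(\wt H)$ by $w\mapsto(y,w)x-(x,w)y$.

\begin{thm}[\cite{LL,V}; see {\cite[Section 2]{GKLR}} for $\BQ$-coefficients]\label{LLV}
There is an isomorphism $\Fg\simeq\mathfrak{so}(\wt H)$ under which $h=2\alpha\wedge\beta$ and $e_x=\beta\wedge x$. The subalgebra $\mathfrak{so}(H^2)$ acts on $H^*(X)$ by derivations of degree $0$, and on $H^2$ in the standard way.
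\end{thm}

Put $\Lambda_y=\alpha\wedge y$ for $y\in H^2$; this operator has degree $-2$. Every element of $\Fg$ has the form
\begin{equation}\label{shape}
\Lambda_y+ch+D+e_x,\qquad x,y\in H^2,\quad c\in\BQ,\quad D\in\mathfrak{so}(H^2),
\end{equation}
and in $\mathfrak{so}(\wt H)$ we have
\begin{equation}\label{brackets}
[e_x,\Lambda_y]=x\wedge y+\tfrac12(x,y)h,\qquad [D,e_x]=e_{Dx},\qquad [D,\Lambda_y]=\Lambda_{Dy}.
\end{equation}
Being semisimple, $\mathfrak{so}(H^2)$ kills the point class $\pt$.

\begin{thm}[{\cite[Theorem A]{T}}]\label{Taelman}
The cohomological action of any autoequivalence of $D^b\mathrm{Coh}(X)$ normalizes $\Fg$.
\end{thm}

\subsection{Perverse filtrations}
For any compactified Jacobian fibration as in the introduction, we set
\[
P_iH^d(\Jbar_C)=\mathrm{Im}\Big(H^d\big(B,{}^{\mathfrak p}\tau_{\leq i+\dim B}R\pi_*\BQ\big)\to H^d(\Jbar_C)\Big).
\]
Then $P_{-1}=0$ and $P_{2g}=H^*(\Jbar_C)$. The filtration is preserved by cup-product with classes from $B$, and over the locus of smooth fibers it becomes the Leray filtration. For $X\to\BP^g$ we use the Hard Lefschetz theorem for perverse cohomology groups.

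\begin{thm}[{\cite[Theorem 2.1.4]{dCM}}]\label{HL}
For all $i$ and all $m\geq0$, the map
\[
e_\sH^m:\mathrm{Gr}^P_iH^{g+i-m}(X)\to\mathrm{Gr}^P_iH^{g+i+m}(X)
\]
is an isomorphism.
\end{thm}

\subsection{Relations to other work}
The proof of Theorem \ref{thmA} in \cite{BMSY} follows K\"unnemann \cite{K}: it chooses a theta class and computes its Fourier conjugate. Besides the general results above, it uses Taelman's isometry of $\wt H$, Beckmann's calculation of that isometry by extended Mukai vectors \cite{Be1}, a sign analysis, a comparison with Hochschild operators, and specialization from a very general $K3$ surface. It then quotes \cite{SY} for the splitting and its multiplicativity. None of these further steps is needed here, and the theta class is an output of the argument.

The use of two $\mathfrak{sl}_2$-triples in $\Fg$ to split $P_\bullet$ is due to Shen and Yin \cite{SY}. Testing $\Phi$ on the zero section and on fibers or points is also the starting point of the calculations in \cite[Section 10.2]{Be1} and \cite{HS}. Normalizing a derived equivalence so that it interacts well with the grading is an idea found in Markman's work \cite{Ma}. Recently Maulik, Shen, and Yin \cite{MSY2} obtained sheaf-theoretic multiplicative decompositions for all Lagrangian compactified Jacobian fibrations of integral locally planar curves. They too use a derivation. Their result covers noncompact total spaces, but it requires deformation quantization of the convolution kernel, the algebraic index theorem, and the support theorem.

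For Theorem \ref{thmB} we keep the basic observation of \cite{BMSY}, that a multiplicative splitting yields a theta class with $\Theta^{g+1}=0$. There it is contradicted by universal double ramification relations, with separate calculations for $g=2$, $g=3$, and $g\geq4$. We instead apply Grothendieck--Riemann--Roch to the theta divisor, as van der Geer \cite{vdG} did for abelian schemes. Related genus recursions, for pushforwards of divisor monomials of weight at most $2g$, appear in \cite{BMP}.

\section{Proof of Theorems \ref{thmA} and \ref{thmC}}

\subsection{Two Lagrangian subvarieties}
Let $A\subset X$ be a smooth fiber, and let $Z\simeq\BP^g$ be the zero section. Recall $F$ and $k$ from \eqref{defk}.

\begin{lem}\label{two}
We have $F[A]=(-1)^g\pt$ and $F[Z]=\sqrt{\td_X}$.
\end{lem}

\begin{proof}
A smooth Lagrangian $j:Y\hookrightarrow X$ has normal bundle $\Omega_Y$, so $j^*\td_X=\td_Y^2\,e^{-c_1(Y)}$. Grothendieck--Riemann--Roch gives the well-known formula (\emph{cf.}~\cite{Be2})
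\[
v(\CO_Y)=j_*\big(\td_Y\cdot j^*\td_X^{-1/2}\big)=j_*e^{c_1(Y)/2}.
\]
Both $A$ and $Z$ are Lagrangian, the latter because $\BP^g$ has no holomorphic $2$-forms. Hence $v(\CO_A)=[A]$ and $v(\CO_Z)=e^{(g+1)\sH/2}[Z]$.

The normalization of $\CP$ gives $\Phi(\CO_Z)=\CO_X$, and Mukai's formula on the abelian variety $A$ gives $\Phi(\CO_A)=\CO_{0_A}[-g]$ \cite{Muk}. Now take Mukai vectors, and use that $\FF$ commutes with $e_\sH$.
\end{proof}

\subsection{The Fourier conjugate of the grading operator}

\begin{prop}\label{key}
The following hold.
\begin{enumerate}
\item[(a)] The operator $k$ lies in $\mathfrak{so}(H^2)$. In particular it is a derivation of degree $0$.
\item[(b)] Conjugation by $F$ exchanges $h$ and $k$.
\item[(c)] We have $k=2\sH\wedge\Theta$, where $\Theta$ is the class of a $\BQ$-divisor, $(\Theta,\Theta)=(\sH,\sH)=0$, and $(\Theta,\sH)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
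(a) Since $e_\sH\in\Fg$, Theorem \ref{Taelman} shows that $F$ normalizes $\Fg$. So we may write $k$ in the form \eqref{shape}. As $h[A]=h[Z]=0$, Lemma \ref{two} gives
\[
k\pt=0,\qquad k\sqrt{\td_X}=0.
\]
The first equation says $c=0$ and $\Lambda_y\pt=0$. By \eqref{brackets} we have $x'\cup\Lambda_y\pt=g(x',y)\pt$ for all $x'\in H^2$, so $y=0$. Thus $k=D+e_x$. Since $c_1(X)=0$, the component of $k\sqrt{\td_X}$ in $H^2$ is $x$. Hence $x=0$.

(b) For the Poincar\'e pairing, $F$ is self-adjoint and $h$ is skew-adjoint. The operator $k$ is also skew-adjoint, being a derivation of degree $0$ that kills $\pt$. The adjoint of $kF=Fh$ is therefore $Fk=hF$.

(c) Conjugating $[h,e_\sH]=2e_\sH$ by $F$ gives $k\sH=2\sH$. Since $k$ is conjugate to $h$ under the normalizer of $\Fg$, it is diagonalizable over $\BQ$, and $\mathrm{ad}(k)$ has only the eigenvalues $0,\pm2$ on $\Fg$. By \eqref{brackets}, $k$ has no other eigenvalues on $H^2$. The eigenvalue $2$ is simple there, since two independent eigenvectors $x,y$ would give $[k,x\wedge y]=4x\wedge y$.

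As $k$ is skew for $(-,-)$, its eigenspaces for $2$ and $-2$ are isotropic, dual to each other, and orthogonal to its kernel. Let $\Theta$ be the eigenvector for $-2$ with $(\Theta,\sH)=1$. Then $k=2\sH\wedge\Theta$.

Finally, $F$ and $h$ preserve each space $\bigoplus_{p-q=r}H^{p,q}(X)$, so $k$ is an endomorphism of the Hodge structure $H^2$. Its rational eigenline $\BQ\Theta$ therefore has type $(1,1)$.
\end{proof}

\subsection{The decomposition}
By \eqref{brackets} and Proposition \ref{key}(c), we have two $\mathfrak{sl}_2$-triples
\[
(e_0,h_0,f_0):=\Big(e_\Theta,\ \frac{h-k}{2},\ \Lambda_\sH\Big),\qquad
(e_1,h_1,f_1):=\Big(e_\sH,\ \frac{h+k}{2},\ \Lambda_\Theta\Big).
\]
The graded subspaces
\[
H^*_{(i)}:=\ker\big(h_0-(i-g)\big),\qquad i\in\mathbb Z,
\]
thus form a direct sum decomposition of $H^*(X)$.

\begin{proof}[Proof of Theorem \ref{thmA}]
The operator $h+2g$ multiplies a class by its degree, so it is a derivation. Hence so is $h_0+g=\frac12(h+2g-k)$, which proves (b). Proposition \ref{key}(b) gives $Fh_0=-h_0F$. Since $[h_0,e_\sH]=0$, we also have $\FF h_0=-h_0\FF$, which proves (a).

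It remains to see that we have split $P_\bullet$. Consider the decreasing filtration $M^m=\bigoplus_dP_{d-g-m}H^d(X)$. It satisfies $e_\sH M^m\subset M^{m+2}$, and by Theorem \ref{HL} the maps $e_\sH^m:\mathrm{Gr}_M^{-m}\to\mathrm{Gr}_M^m$ are isomorphisms. Only one finite filtration has these two properties \cite[1.6.1]{D}. Therefore $M^m$ is the sum of the eigenspaces of $h_1$ with eigenvalue at least $m$. On $H^d_{(i)}$ the operator $h_1=h-h_0$ equals $d-g-i$. Taking $m=d-g-j$, we get $P_jH^d(X)=\bigoplus_{i\leq j}H^d_{(i)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The element $f_0$ has eigenvalues $(-2,2)$ under $(\mathrm{ad}(h),\mathrm{ad}(k))$. By Proposition \ref{key}(b), the element $Ff_0F^{-1}\in\Fg$ has eigenvalues $(2,-2)$, so it is a rational multiple of $e_\Theta$. Thus $f_0$ is a rational multiple of $F^{-1}e_0F=\FF^{-1}e_0\FF$. The operator $e_0$ is induced by a $\BQ$-divisor on the diagonal. Operators induced by cycles on $X\times_BX$ are closed under composition \cite{CH}, so they include $f_0$ and $h_0=[e_0,f_0]$.
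\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{Sec3}

This section is independent of the previous one. Call a flat projective family $C\to B$ of integral nodal curves \emph{transversal} if $B$ is nonsingular and quasi-projective, and if at each point of $B$ the smoothing parameters of the nodes of the fiber are part of a coordinate system.

For such a family the locus of nodes $\Sigma\subset C$ is nonsingular, and $\iota:\Sigma\to B$ is the normalization of a normal crossing divisor. Let $\CN$ be the normal line bundle of $\iota$, and put
\[
N=c_1(\CN)\in H^2(\Sigma),\qquad\delta=\iota_*1\in H^2(B).
\]
Let $g$ be the genus, $\BE$ the Hodge bundle, and $\pi:X\to B$ the compactified Jacobian of rank $1$ torsion-free sheaves with $\chi=0$. The map $\pi$ is flat and projective with integral fibers. We omit pullbacks from the base when no confusion can arise.

\subsection{The critical locus}
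Normalizing the marked node gives a transversal family $\wt C\to\Sigma$ of genus $g-1$. We mark all objects attached to it with a tilde. For instance,
\begin{equation}\label{selfint}
\delta^2=\iota_*\iota^*\delta=\iota_*(N+\wt\delta).
\end{equation}
Pushing sheaves forward from $\wt C$ to $C$ defines a finite map $i:\wt X\to X$ over $\iota$.

We recall the deformation theory of a torsion-free sheaf $\CF$ on a nodal curve \cite[Section 3]{CKV}. Suppose that $\CF$ fails to be locally free at exactly $r$ nodes, with smoothing parameters $t_1,\dots,t_r$. Near $\CF$, the map $\pi$ is the product of a smooth map and the maps $(x_j,y_j)\mapsto t_j=x_jy_j$. Here $x_j,y_j$ are coordinates on the deformation space of the pair consisting of the $j$-th node and the stalk of $\CF$. The tangent space of this deformation space is the stalk of $\mathcal{E}xt^1(\CF,\CF)$. In particular $X$ is nonsingular, and $i$ is an immersion whose branches are the loci $x_j=y_j=0$.

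This description gives an exact sequence
\begin{equation}\label{tangent}
0\to\pi^*\BE^\vee\to T_X\xrightarrow{d\pi}\pi^*T_B\to i_*\CN\to0.
\end{equation}
Indeed, the coordinates identify the cokernel of $d\pi$ and show that its kernel is locally free. The action of the generalized Jacobian maps $\pi^*\BE^\vee$ to this kernel. That map is an isomorphism outside the codimension $2$ locus $i(\wt X)$, hence everywhere.

We also need the normal bundle of $i$. Identities in rational cohomology may be checked on the \'etale double cover of $\Sigma$ that orders the two preimages $p_1,p_2$ of the node, and we pass to this cover whenever we use the ordering. We have $\CN=T_{p_1}\otimes T_{p_2}$.

Let $\CO_1,\CO_2$ be the structure sheaves of the two branches of a node $uv=0$. Their periodic resolutions by $u$ and $v$ give $\mathcal{E}xt^1(\CO_1,\CO_1)=0$ and $\mathcal{E}xt^1(\CO_1,\CO_2)=T_{p_2}$, and symmetrically. So at a point $\CL\in\wt X$ the normal bundle of $i$ is canonically
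\begin{equation}\label{normal}
\big(\CL_{p_1}^{-1}\otimes\CL_{p_2}\otimes T_{p_2}\big)\oplus\big(\CL_{p_2}^{-1}\otimes\CL_{p_1}\otimes T_{p_1}\big).
\end{equation}
Let $a,b$ be the first Chern classes of these two summands. Since $a+b=N$, we may write
\[
a=\tfrac12N-\xi,\qquad b=\tfrac12N+\xi.
\]

\subsection{Pushing forward the theta divisor}
Let $\vartheta\subset X$ be the theta divisor $\{h^0(\CF)\neq0\}$, so that $\CO(\vartheta)=\det R\Gamma(\CF)^{-1}$. It contains no fiber and is relatively ample \cite{So}. Put $T_\pi=T_X-\pi^*T_B$ in $K$-theory, and
\[
\theta:=\vartheta+\tfrac12c_1(T_\pi)\in H^2(X).
\]

\begin{prop}\label{push}
For every transversal family we have
\[
\pi_*e^\theta\equiv e^{-\delta/12}+\frac{1}{1440}\,\iota_*N\pmod{H^{\geq6}(B)}.
\]
\end{prop}

\begin{proof}
Let $z$ be the value on $T_\pi$ of the additive characteristic class defined by the even power series
\[
\ell(x)=\log\frac{x/2}{\sinh(x/2)}=-\frac{x^2}{24}+\frac{x^4}{2880}-\cdots.
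\]
Then $e^\vartheta\,\td(T_\pi)=e^{\theta+z}$. We study the polynomial
\[
G(s):=\pi_*e^{\theta+sz}\in H^*(B)[s].
\]

\medskip
\noindent{\bf Step 1: the value at $s=1$.}
By \eqref{tangent}, $\omega_X$ is pulled back from $B$. Relative Kodaira vanishing then gives $R^{>0}\pi_*\CO(\vartheta)=0$. On a smooth fiber $\vartheta$ is a principal polarization, so a local section of $\pi_*\CO(\vartheta)$ is the canonical section times a rational function on $B$. This function has no poles, because $\vartheta$ contains no fiber. Hence $R\pi_*\CO(\vartheta)=\CO_B$, and Grothendieck--Riemann--Roch gives $G(1)=1$.

\medskip
\noindent{\bf Step 2: the derivative.}
Mumford's relation says that $\mathrm{ch}_{2j}(\BE)=0$ for $j\geq1$ \cite[Section 5]{Mum}. (For $g=1$ it holds because the two Weierstrass coefficients have no common zero.) Riemann--Roch for $i$ gives
\[
\mathrm{ch}(i_*\CN)=i_*\frac{e^{a+b}-e^a-e^b+1}{ab}.
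\]
So \eqref{tangent} yields
\[
z=i_*\phi,\qquad\phi:=\frac{\ell(a)+\ell(b)-\ell(a+b)}{ab}=\frac1{12}+\frac{ab}{1440}-\frac{N^2}{720}+\cdots.
\]
We have $i^*\vartheta=\wt\vartheta$, since pushing forward from $\wt C$ preserves cohomology. Also $i^*T_\pi$ is the sum of $T_{\wt\pi}-\CN$ and the bundle \eqref{normal}. Hence $i^*\theta=\wt\theta$ and $i^*z=\wt z+ab\phi$, and
\begin{equation}\label{deriv}
\frac{dG}{ds}=\iota_*\wt\pi_*\big(\phi\,e^{sab\phi}\cdot e^{\wt\theta+s\wt z}\big).
\end{equation}
The first factor is even and symmetric in $a,b$, so it is a power series in $N^2$ and $\xi^2$. From $ab=\frac14N^2-\xi^2$ we get
\begin{equation}\label{expand}
\phi\,e^{sab\phi}\equiv\frac1{12}-\Big(\frac1{1440}+\frac{s}{144}\Big)\xi^2\pmod{N^2,\ \xi^4}.
\end{equation}

\medskip
\noindent{\bf Step 3: eliminating $\xi$.}
Let $\tau$ be the automorphism $\CL\mapsto\CL(p_1-p_2)$ of $\wt X$ over $\Sigma$. It fixes $T_{\wt\pi}$. By \eqref{normal} we have $\tau^*\xi=\xi+N$. The subsheaves $\CL$ and $\CL(p_1-p_2)$ of $\CL(p_1)$ have quotients $\CL_{p_1}\otimes T_{p_1}$ and $\CL_{p_2}$, so $\tau^*\wt\theta=\wt\theta-b$. By induction,
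\[
(\tau^m)^*\wt\theta=\wt\theta-m\xi-\tfrac12m^2N.
\]
Since $\wt\pi_*\tau^*=\wt\pi_*$, we obtain
\[
\wt\pi_*\big(e^{-m\xi}\cdot e^{\wt\theta+s\wt z}\big)=e^{m^2N/2}\,\wt G(s)
\]
for all $m\geq0$, hence as polynomials in $m$. Comparing coefficients, we see that under $\wt\pi_*$ in \eqref{deriv} the monomial $\xi^2$ contributes $N\wt G(s)$, while higher powers of $\xi^2$ contribute multiples of $N^2\wt G(s)$. With \eqref{expand} this gives
\[
\frac{dG}{ds}=\iota_*\bigg(\wt G(s)\Big(\frac1{12}-\Big(\frac1{1440}+\frac{s}{144}\Big)N+O(N^2)\Big)\bigg).
\]

\medskip
\noindent{\bf Step 4: integration.}
Let $G_j$ be the component of $G$ in $H^{2j}(B)[s]$. The last equation and $G(1)=1$ hold for every transversal family, including $\wt C\to\Sigma$. They give successively
\[
G_0=1,\qquad G_1=\frac{s-1}{12}\,\delta,\qquad
\frac{dG_2}{ds}=\frac{s-1}{144}\,\iota_*\wt\delta-\Big(\frac1{1440}+\frac{s}{144}\Big)\iota_*N.
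\]
Integrating from $1$ to $0$ and using \eqref{selfint}, we find
\[
G_2(0)=\frac{\iota_*(\wt\delta+N)}{288}+\frac{\iota_*N}{1440}=\frac{\delta^2}{288}+\frac{\iota_*N}{1440}.\qedhere
\]
\end{proof}

\subsection{The obstruction}

\begin{prop}\label{obstruction}
Let $C\to B$ be transversal. If the perverse filtration on $H^*(X)$ has a multiplicative splitting, then $\iota_*N=0$ in $H^4(B)$.
\end{prop}

\begin{proof}
Let $\nu$ be the involution $\CF\mapsto\mathcal{H}om(\CF,\omega_{C/B})$ of $X$ over $B$. It preserves $P_\bullet$, and it fixes $\theta$ by Serre duality.

We first arrange that $\nu^*$ preserves the splitting. Let $\epsilon$ be the block diagonal part of $\nu^*$ with respect to the given splitting. It is a ring involution. Then $\gamma=\nu^*\epsilon$ is a ring automorphism that induces the identity on $\mathrm{Gr}^P$, and $\epsilon\gamma\epsilon=\gamma^{-1}$. Since $\log\gamma$ is a nilpotent derivation, $\rho=\exp(\frac12\log\gamma)$ has the same properties. Thus $\rho\epsilon\rho^{-1}=\rho^2\epsilon=\nu^*$, and it suffices to replace each $H^*_{(j)}$ by $\rho(H^*_{(j)})$.

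Now write $\theta=x+\Theta$ with $x\in P_1H^2(X)$ and $\Theta\in\bigoplus_{j\geq2}H^2_{(j)}$. Both terms are $\nu$-invariant. Since $H^*_{(j)}=0$ for $j>2g$, multiplicativity gives $\Theta^{g+1}=0$.

We claim that $x$ is pulled back from $B$. Let $B^\circ\subset B$ be the locus of smooth curves. There $\nu$ acts on $R^1\pi_*\BQ$ by $-1$, so the Leray spectral sequence shows that $x$ restricts to the pullback of a class on $B^\circ$. That class extends to $B$ as $y_0=\pi_*(x\theta^g)/g!$. So $x-\pi^*y_0$ is a linear combination of the components of the divisor $\pi^{-1}(B\setminus B^\circ)$. These are pulled back from $B$, because $\pi$ is flat with integral fibers. Hence $x=\pi^*y$ for some $y\in H^2(B)$.

It follows that $\pi_*e^\theta=e^y\,\pi_*(\Theta^g/g!)=e^y$. Comparison with Proposition \ref{push} gives first $y=-\delta/12$, and then $\iota_*N=0$.
\end{proof}

\subsection{Hyperelliptic curves}

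\begin{proof}[Proof of Theorem \ref{thmB}]
Put $n=2g+2$. On $\BP^2\times\BP^2$ consider
\[
W=\CO(0,1)\oplus\CO(0,-1),\qquad\st=c_1(\CO(2,0)),\qquad\sw=c_1(\CO(0,1)).
\]
Let $V$ be the total space of $\mathrm{Sym}^nW\otimes\CO(2,0)$; its points are binary forms of degree $n$. The classes $\st^2,\sw^2\in H^4(V)$ are linearly independent. Let $q:\BP\to V$ be the $\BP^1$-bundle with $q_*\CO_\BP(1)=W$, and put $\eta=c_1(\CO_\BP(1))$. Then $\eta^2=\sw^2$ and $c_1(\omega_q)=-2\eta$.

The universal form $f$ is a section of $\CO_\BP(n)\otimes\CO(2,0)$. For $m=2,3$, let $Z_m\subset\BP$ be the locus of its roots of multiplicity at least $m$. It is a vector bundle over $\BP(W)$, hence irreducible. As the zero scheme of the relative $(m-1)$-jet of $f$, it has class $r_0\cdots r_{m-1}$, where $r_j=\st+(n-2j)\eta$.

Let $U\subset V$ be the complement of $q(Z_3)$ and of the locus of perfect squares. The latter has codimension $g+1\geq3$; this is where we use $g\geq2$. Hence $H^2(V)\to H^2(U)$ is injective, and the kernel of $H^4(V)\to H^4(U)$ is spanned by
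\begin{equation}\label{cusp}
q_*(r_0r_1r_2)=(n-2)\big(3\st^2+n(n-4)\sw^2\big).
\end{equation}

The equation $y^2=f$ defines a family $p:C_U\to U$ of integral nodal curves of genus $g$, with $\Sigma\simeq Z_2|_U$. The differential of the smoothing parameter of a node is evaluation at the corresponding double root. Evaluations at up to $g+1$ distinct points are linearly independent on forms of degree $n$, so the family is transversal. The same description shows that $N=r_0|_\Sigma$. Using $r_0=r_2+4\eta$, we get in $H^*(U)$
\begin{align*}
\delta&=q_*(r_0r_1)=(2n-2)\st,\\
\iota_*N&=q_*(r_0^2r_1)=4q_*(r_0r_1\eta)=4\big(\st^2+n(n-2)\sw^2\big).
\end{align*}
The last expression is not proportional to \eqref{cusp}, since $3(n-2)\neq n-4$. So both $\delta$ and $\iota_*N$ are nonzero.

It remains to pass from sheaves with $\chi=0$ to sheaves of degree $0$. Let $B=C_U\setminus\Sigma$, and let $C\to B$ be the pullback of $C_U$ along the smooth map $B\to U$. This family is transversal and has a section through its smooth locus. Hence its compactified Jacobians of all degrees are isomorphic over $B$, and they are nonsingular.

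We check that $\iota_*N$ remains nonzero on $B$. The variety $C_U$ is nonsingular and $\Sigma$ is irreducible of codimension $2$, so otherwise $p^*\iota_*N=c[\Sigma]$ for some $c\in\BQ$. Applying $p_*$ gives $c\delta=0$, so $c=0$. This is impossible, since $p$ is projective and surjective and so $p^*$ is injective. By Proposition \ref{obstruction}, the perverse filtration on $H^*(\Jbar_C)$ has no multiplicative splitting.
\end{proof}

\begin{rmk}
For $g=2$ the constant in Proposition \ref{push} can be checked directly over $U$. The theta divisor is then a copy of $C_U$, with normal bundle of class $\eta-\st/2$, and \eqref{cusp} gives $\sw^2=-\st^2/4$. Thus $\pi_*e^\vartheta=1-\st/3+\st^2/24+\cdots$. The component of its logarithm in $H^4(U)$ is $-\st^2/72$, in agreement with $\iota_*N=-20\st^2$.
\end{rmk}

\end{document}
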